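# Bisecting bifurcations of all high periods and infinitely many sinks in the Lozi map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that area-contracting Lozi maps have attracting continua of neutrally stable cycles of every period $n\ge 8$, but not of period 1, 3, 5 or 6. Such continua accumulate on a Cantor set of parameters at which the map has infinitely many sinks.

## 1. Introduction

The Lozi map [1],
$$L(x,y)=(1+y-a|x|,\;bx),\qquad a,b\neq0,\tag{1}$$
is the standard piecewise linear model of chaos in the plane, and for an open set of parameters it has a strange attractor [2]. Its Jacobian determinant is $-b$, and we call it *dissipative* when $|b|<1$.

Botella-Soler, Castelo, Oteo and Ros [3] found that some transitions in this family pass through a continuum of neutrally stable cycles, and named them *bisecting bifurcations*. Treating one period at a time, they obtained dissipative examples of period 2 (on $a=1-b$) and period 4 (on $a=1+b$). Their examples of periods 3 and 5 are area-preserving.

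Our aim is to treat all periods and to describe what happens where these bifurcations accumulate. By an *attracting continuum of period $n$* we mean a segment of points of least period $n$ of a dissipative map, with no iterate on the line $x=0$. A *sink* is an asymptotically stable cycle. Put
$$a_0=\tfrac12\sqrt{7+\sqrt{17}}=1.6675\ldots$$

**Theorem 1.**

(i) For every $n\ge8$, some dissipative Lozi map has an attracting continuum of period $n$. For even $n$ this holds along an arc of parameters ending at $(2\cos(2\pi/n),-1)$. For odd $n$ it holds at parameters that tend to $(a_0,1)$ as $n\to\infty$.

(ii) For $n=1,3,5,6$, no dissipative Lozi map has infinitely many points of least period $n$.

Together with [3], this decides every period except 7.

**Theorem 2.** Every neighbourhood of $(a_0,1)$ contains a Cantor set $K$ of parameters with $0<b<1$ such that:

(i) for each $(a,b)\in K$, the Lozi map has infinitely many sinks;

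(ii) if $U$ is an open set meeting $K$ and $k\ge1$, then for every sufficiently large $n$ some parameter in $U$ has an attracting continuum of period $n$ coexisting with at least $k$ sinks.

Section 2 fixes notation and section 3 proves Theorem 1. Section 4 finds the geometrical source of the continua of high period, which is a segment shared by the stable and unstable manifolds of a saddle. Section 5 uses it to prove Theorem 2, and section 6 discusses related work. All decimals below are evaluations of explicit formulas; no simulation is involved.

## 2. Dynamics of the Lozi map: cycles and saddle coordinates

Orbits of $L$ correspond to solutions of
$$x_{i+1}=1-a|x_i|+bx_{i-1},\tag{2}$$
and the Jacobian matrices on $\pm x>0$ are $J_\pm=\begin{pmatrix}\mp a&1\\ b&0\end{pmatrix}$. A piece of orbit is *regular* if it avoids $x=0$.

Near a point of a regular $n$-cycle, $L^n$ is affine with determinant $(-b)^n$. If both multipliers have modulus less than 1, the cycle is a sink, and it persists with the same least period for nearby parameters. Along an attracting continuum, $L^n$ takes the form $(u,v)\mapsto(u,(-b)^nv)$ in suitable affine coordinates. Each cycle is therefore neutrally stable, and every point close to an interior point of the segment converges to one of the cycles.

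For $0<\lambda,\mu<1$ set
$$\sigma=\frac1\mu,\quad t=\lambda\mu,\quad a=\sigma-\lambda,\quad b=\lambda\sigma,\quad \kappa=\frac{2a}{\sigma+\lambda}=\frac{2(1-t)}{1+t}.$$
Each of $(\lambda,\mu)$, $(t,b)$ and $(a,b)$ serves as a system of analytic coordinates on this part of parameter space. Since $a+b-1=(\sigma-1)(1+\lambda)>0$, the variable $w=1+(a+b-1)x$ exceeds 1 exactly when $x>0$. Equation (2) becomes
$$w_{i+1}=aw_i+bw_{i-1}-2a\max(w_i-1,0).\tag{3}$$
Writing $w_i=\xi+\zeta$ and $w_{i-1}=\mu\xi-\zeta/\lambda$, we find that $L$ is affinely conjugate to
$$F(\xi,\zeta)=\big(\sigma(\xi-\omega),\,-\lambda(\zeta+\omega)\big),\qquad \omega=\kappa\max(\xi+\zeta-1,0).\tag{4}$$

The origin is the saddle fixed point of $L$ in $x<0$. On the square $R=\{|\xi|,|\zeta|<\frac12\}$ we have $F=\Lambda:=\operatorname{diag}(\sigma,-\lambda)$. We shall often use the following observation: if $z$ and $\Lambda^jz$ lie in $R$, then so do all the intermediate points, and hence $F^jz=\Lambda^jz$.

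## 3. Bisecting bifurcations and their periods

### 3.1. Continua of even period $n\ge8$

Let $n=2m$ with $m\ge4$. Take $b=-1$ and $a=2\cos\varphi$ with $\varphi=\pi/m$, so that $1<a<2$. The numbers
$$x_j=\frac{1}{2-a}\Big(1-a\,\frac{\sin j\varphi}{\sin\varphi}\Big),\qquad 0\le j\le m,$$
satisfy $x_0=x_m>0$ and $x_j<0$ for $0<j<m$. They obey $x_{j+1}+x_{j-1}=1+ax_j$ for $0<j<m$, and also $x_1+x_{m-1}=1-ax_0$. They therefore form a regular $m$-cycle of (2).

Its multipliers are the eigenvalues of $M=J_+J_-^{m-1}$. For $b=-1$ and variable $\varphi$,
$$\operatorname{tr}M=2\cos m\varphi-4\cot\varphi\,\sin m\varphi .$$
At $\varphi=\pi/m$ the trace is $-2$ and its derivative is $4m\cot\varphi\ne0$. By the implicit function theorem, $\det(1+M)=1+\operatorname{tr}M+(-b)^m$ vanishes on an analytic arc $a=a_m(b)$ through this parameter. The cycle persists along the arc, because $\det(1-M)=4$ at $b=-1$.

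For $b$ slightly above $-1$ on the arc, the cycle is regular and has a multiplier $-1$. On the corresponding eigenline, $L^m$ acts locally as a reflection. The nearby points of that line have least period $2m$, which gives the continuum.

### 3.2. Continua of odd period $n\ge9$

We look for cycles with $w_j>1$ exactly when $j\equiv0,2\pmod n$. Put $A=(1+\lambda^n)^{-1}$, $B=(1-\mu^n)^{-1}$ and
$$G(j)=A(-\lambda)^j+B\mu^{n-j},\qquad 0\le j\le n .$$
Then $G(0)=G(n)$, and we extend $G$ with period $n$. Substitution shows that $G(j+1)-aG(j)-bG(j-1)$ equals $-(\sigma+\lambda)$ for $j\equiv0$ and vanishes otherwise.

**The parameters.** We impose
$$G(0)-G(2)=G(0)-G(-2)=1/\kappa .\tag{5}$$
Equivalently,
$$1-\lambda^2-\frac1\kappa-\varepsilon_1=0,\qquad 1-\mu^2-\frac1\kappa+\varepsilon_2=0,\tag{6}$$
where
$$\varepsilon_1=A\lambda^n(1-\lambda^2)+B\mu^{n-2}(1-\mu^2),\qquad \varepsilon_2=A\lambda^{n-2}(1-\lambda^2)+B\mu^{n}(1-\mu^2).$$
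Consider the rectangle $0.461\le\lambda\le0.470$, $0.467\le\mu\le0.475$. For every $n\ge9$ we have there
$$0.9988<A<1<B<1.0013,\qquad 0<\varepsilon_1,\varepsilon_2<0.0053.$$
Since $1/\kappa$ increases with $t$, the following bounds hold on the four sides.

| side | $1-\lambda^2$ or $1-\mu^2$ | $1/\kappa$ | sign in (6) |
|---|---|---|---|
| $\lambda=0.461$ | $0.787479$ | $<0.7804$ | first expression $>0$ |
| $\lambda=0.470$ | $0.779100$ | $>0.7812$ | first expression $<0$ |
| $\mu=0.467$ | $0.781911$ | $<0.7813$ | second expression $>0$ |
| $\mu=0.475$ | $0.774375$ | $>0.7803$ | second expression $<0$ |

The Poincaré–Miranda theorem states that two continuous functions on a rectangle have a common zero if they take opposite signs on the respective pairs of opposite sides. So (6) has a solution in the rectangle. It satisfies $\mu^2-\lambda^2=\varepsilon_1+\varepsilon_2>0$, and hence $0<b<1$.

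As $n\to\infty$, any limit point of these solutions has $\lambda=\mu$ and $\kappa(1-t)=1$. This gives $2t^2-5t+1=0$, so
$$t=t_0:=\frac{5-\sqrt{17}}4,\qquad (a,b)=(a_0,1).$$

**The cycles.** Let $\Gamma=G(2)=G(-2)>0$ and
$$w_j=\frac{\beta G(j)+(1-\beta)G(j-2)}{\Gamma},\qquad 0<\beta<1 .$$
By (5), $w_0=1+\beta/(\kappa\Gamma)$ and $w_2=1+(1-\beta)/(\kappa\Gamma)$. Hence $w$ solves (3) provided that $w_j<1$ for all other $j$.

Take $\beta=0.28$. On the rectangle,
$$\begin{aligned}\Gamma(1-w_1)&=0.28A\lambda-B\mu(0.72-\mu)-A\lambda^{n-2}(1+0.72\lambda)-0.28B\mu^{n-1}\\&>0.1289-0.1184-0.0068-0.0008>0,\\ \Gamma(1-w_{-1})&=B\mu(1-\mu)(0.72\mu-0.28)-A\lambda^{n-3}(0.72+\lambda+0.28\lambda^2)\\&>0.0139-0.0135>0 .\end{aligned}$$
Since $G(-1)>\Gamma$, the second inequality implies $G(n-3)<\Gamma$.

The convex function $A\lambda^j+B\mu^{n-j}$ bounds $G$ from above and agrees with it at the even integers $2$ and $n-3$. Thus $G(j)<\Gamma$ for $3\le j\le n-3$. Also $G(1)<0$. It follows that $w_j<1$ for $3\le j\le n-2$.

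All these inequalities are strict, so they hold for $\beta$ in an interval around $0.28$. We obtain a segment of regular periodic points, and their sign pattern has least period $n$. This proves Theorem 1(i).

### 3.3. Periods 1, 3, 5 and 6

Put $d=-b$ and $r=1-d+d^2$, with $0<|d|<1$. Suppose there are infinitely many points of least period $n$. Infinitely many of them share a sign pattern $s_i=\pm1$, with $s_ix_i\ge0$, and so they solve the cyclic system
$$x_{i+1}+dx_{i-1}+as_ix_i=1 .\tag{7}$$
This system is singular and consistent. It therefore has a left null vector $\ell\neq0$ with $\sum\ell_i=0$, which already excludes $n=1$.

Let $C$ be the smaller of the two sign classes (either one in case of a tie), and let $\alpha=as_i$ for $i\notin C$. The null vector satisfies
$$\ell_{i-1}+d\ell_{i+1}=\begin{cases}\alpha\ell_i,& i\in C,\\-\alpha\ell_i,& i\notin C.\end{cases}\tag{$E_i$}$$
Adding these equations shows that $\ell$ sums to zero over $C$ and over its complement separately. Note also that two consecutive entries of $\ell$ cannot both vanish.

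**Repeated patterns.** If $s$ has period $q\mid n$, our points are periodic for one area-contracting affine map, obtained by composing $q$ branches. This map must have a multiplier $\pm1$, the other multiplier having modulus less than 1. So either $n=q$, or $n=2q$ and the multiplier is $-1$. This excludes constant patterns, and the alternating pattern when $n=6$.

**A single block, $C=\{0,\dots,k\}$.** Let $v$ be the periodic sequence with $v_{-1}=0$ and $v_i-v_{i-1}=\ell_i$. Then $v_k=0$. Put $\bar v_i=v_i$ on $C$ and $\bar v_i=0$ elsewhere. By $(E_i)$, the quantity
$$v_{i-1}+dv_{i+1}+\alpha v_i-2\alpha\bar v_i$$
does not depend on $i$. Multiply it by $v_{i+1}-v_{i-1}$ and sum over $i$. The terms containing $\alpha$ telescope, which leaves
$$\tfrac12(d-1)\sum_i(\ell_i+\ell_{i+1})^2=0 .$$
So $\ell$ alternates in sign with constant modulus. Then $(E_i)$ gives both $\alpha=-(1+d)$ and $\alpha=1+d$, which is impossible.

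This settles $n=3$. Up to rotation and exchange of the classes, the remaining cases are $C=\{0,2\}$ for $n=5,6$, and $C=\{0,3\}$ or $\{0,1,3\}$ for $n=6$.

**$C=\{0,2\}$.** After scaling, $(E_0)$, $(E_1)$ and $(E_2)$ give
$$\ell_0=-\ell_2=\alpha,\quad \ell_1=d-1,\quad d\ell_3=1-d-\alpha^2,\quad \ell_{-1}=\alpha^2+d-d^2 .$$

For $n=5$, the condition $\ell_1+\ell_3+\ell_4=0$ gives $\alpha^2=r$. Then $(E_3)$ gives $\alpha(1+d)=d$, and consequently $1+d+d^3+d^4=d^2$. Add equations $0,1,3,4$ of (7) with weights $\alpha d,\,-d,\,1,\,-\alpha/d$. With the relations just found, the result is $x_4=(1+d)x_0$. Since $s_4=-s_0$, this forces $x_4=x_0=0$, which determines a single orbit.

For $n=6$, adding $(E_1)$, $(E_3)$ and $(E_5)$ gives $(1+d-\alpha)\ell_4=0$. Separately, $(E_3)$ and $(E_5)$ read
$$d^2\ell_4=\alpha(\alpha^2+2d-1),\qquad \ell_4=-\alpha(\alpha^2+2d-d^2).$$
If $\ell_4=0$, then $d^2=1$. If $\alpha=1+d$, then $d(2d^2+d+2)=0$. Both are impossible.

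**$C=\{0,3\}$.** The three-step multiplier must be $-1$, that is,
$$1+\alpha^3+\alpha d+d^3=0.$$
The average of $x_i$ and $x_{i+3}$ is a solution of period 3 with the same signs. By Cramer's rule its entries are proportional to
$$\tfrac12\big[(\alpha-1)^2+(\alpha-d)^2+(1-d)^2\big]>0,\qquad r-\alpha^2\pm\alpha(1-d).$$
The sign pattern thus requires $\alpha^2\ge r+|\alpha|(1-d)$. As $r>\max(0,d)$, this forces $|\alpha|>1$. Then $|\alpha^3+\alpha d|>1+d^2>1+d^3$, a contradiction.

**$C=\{0,1,3\}$.** From $\ell_3=-\ell_0-\ell_1$, $(E_1)$ and $(E_2)$ we get $(\alpha^2+d-d^2)\ell_1=(\alpha+d^2)\ell_0$. The two coefficients vanish together only if $d^3-d+1=0$, which has no root with $|d|<1$. So we may take
$$\ell_0=\alpha^2+d-d^2,\quad\ell_1=\alpha+d^2,\quad \ell_2=\alpha d+d-1,\quad \ell_5=\alpha^3-\alpha d^2-d^3,\quad \ell_4=-d\ell_0-\alpha\ell_5 .$$
The condition $\ell_2+\ell_4+\ell_5=0$ becomes $\Phi=0$, where
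$$\Phi=P-Qd(1-d)-\alpha d^3,\qquad P=\alpha^4-\alpha^3+1>0.89,\qquad Q=1+\alpha-\alpha^2\le\tfrac54 .$$
However, $\Phi$ is positive in every case:

- If $d>0$ and $\alpha\le\frac12$, then $\Phi\ge P-\frac5{16}-\frac12>0$.
- If $d>0$ and $\alpha>\frac12$, then $\Phi=(\alpha-1)^2(\alpha^2+\alpha+1)+(1-d)[\alpha(1+d^2)-d+\alpha^2d]>0$.
- If $d<0$, $\alpha\ge-\frac12$ and $Q\ge0$, then $\Phi\ge P-\frac12>0$.
- If $d<0$, $\alpha\ge-\frac12$ and $Q<0$, then $\alpha>1.6$ and $\Phi\ge P+2Q=\alpha(\alpha-1)(\alpha^2-2)+3>0$.
- If $d<0$ and $\alpha<-\frac12$, then $Q<\frac14$ and $\Phi=(\alpha+1)^2(\alpha^2-3\alpha+3)-(1+d)[Q(2-d)+\alpha r]>0$, because the bracket is negative.

This completes the proof of Theorem 1. ∎

## 4. A geometrical origin of the continua: homoclinic segments

Fix the segment $I=[0.43,0.46]\times\{0\}$, which lies on the unstable manifold of the origin of (4). We call a parameter $p$ a *connection* of length $N$ if $I,F(I),\dots,F^{N-1}(I)$ avoid the line $\xi+\zeta=1$ and $F^N(I)$ lies in $R$ on the stable axis $\xi=0$.

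On a fixed neighbourhood of $I$, and for all parameters near $p$, the iterate $F^N$ is then a single affine map
$$T(\xi,\zeta)=(e+c\xi+\gamma\zeta,\;f+\eta\xi+\chi\zeta)\tag{8}$$
with analytic coefficients. At $p$ we have $c=e=0$, and $\gamma\ne0$ because $T$ is invertible. The connection is *nondegenerate* if the Jacobian determinant of $(c,e)$ with respect to the two parameters is nonzero at $p$.

### 4.1. An explicit connection

Let $p_0$ be the parameter $(a_0,1)$, where $t=t_0$ and
$$\lambda=\mu=0.46821\ldots,\qquad \sigma=2.13577\ldots,\qquad a-\lambda=2/a .$$
Two iterations take a point $(\xi,0)$ of $I$ to $(u,0)$, with $u=\sigma^2\xi\in[1.96,2.10]$. Call this time 0. By (3),
$$w_{-1}=\mu u<0.99,\quad w_0=u>1,\quad w_1=2a-\frac{2u}a<0.99,\quad w_2=2a^2-u\in(3.4,3.7).$$
These signs persist for nearby parameters. For such parameters, (4) shows that the $\xi$-coordinate at time 3 is $\sigma[e_0+c_0(u-1)]$, where
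$$e_0=\kappa-(\kappa-1)\frac bt,\qquad c_0=\sigma^2\big[(\kappa-1)^2-\kappa^2t^2\big]=\frac bt\,(\kappa-1+\kappa t)\,\frac{2t^2-5t+1}{1+t}.$$
Thus $c_0$ vanishes simply on the line $t=t_0$. On that line $\kappa-1=\kappa t$, so
$$e_0=\kappa(1-b)+O(t-t_0).\tag{9}$$

At $p_0$ both $c_0$ and $e_0$ vanish, and the orbit lies on the stable axis from time 3 onwards. We have $w_j=(-\lambda)^{j-2}w_2<1$ for $j\ge3$, and the orbit is in $R$ at time 5.

So $p_0$ is a connection of length 7, with $c=\sigma^5c_0$ and $e=\sigma^3(e_0-c_0)$. By (9) it is nondegenerate.

### 4.2. A transverse homoclinic orbit

Still at $p_0$, start from $(u,0)$ at time 0, now with $1.08\le u\le1.10$. Equation (3) gives the following values, rounded to two decimals.

| $u$ | $w_{-1}$ | $w_1$ | $w_2$ | $w_3$ | $w_4$ | $w_4+\lambda w_3$ |
|---|---|---|---|---|---|---|
| 1.08 | 0.51 | 2.04 | 1.01 | 3.68 | −1.80 | −0.07 |
| 1.10 | 0.52 | 2.02 | 1.07 | 3.56 | −1.53 | 0.14 |

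The two rows have the same itinerary, so every entry is affine in $u$ between them. The last column is $1+t$ times the $\xi$-coordinate at time 4. It therefore has a simple zero $u_H$.

For $u=u_H$ we have $w_j=(-\lambda)^{j-3}w_3<1$ for $j\ge4$. This orbit is regular, and it lies in $R$ at times $-2$ and $6$.

Consequently, for parameters in an open neighbourhood $W$ of $p_0$, the iterate $F^8$ is regular near a point $(\xi_H,0)$ with $0<\xi_H<\frac12$, and is given there by
$$H(\xi,\zeta)=\big(h(\xi-\xi_H)+h_1\zeta,\;\zeta_H+h_2(\xi-\xi_H)+h_3\zeta\big).\tag{10}$$
All coefficients are analytic in the parameters, $h\ne0$, and $0<|\zeta_H|<\frac12$.

### 4.3. Connections accumulate on connections

We use a standard consequence of the inverse function theorem. If $g_m\to g$ in $C^1$ near a nondegenerate zero $p$ of a map $g:\mathbb R^2\to\mathbb R^2$, then for large $m$ the map $g_m$ has a nondegenerate zero $p_m$, and $p_m\to p$. Below, quantities such as $\sigma^m$ are always evaluated at the perturbed parameter.

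**Lemma 1.** Let $p\in W$ be a nondegenerate connection with map $T$. For all large $m$ there is a nondegenerate connection $p_m\ne p$ with map $T_m=H\Lambda^mT$, and $p_m\to p$. If $p=p_0$, then $b<1$ at $p_m$.

*Proof.* The first component of $T_m$, divided by $h\sigma^m$, is
$$\Big[e-\mu^m\xi_H+\tfrac{h_1}h(-t)^mf\Big]+\Big[c+\tfrac{h_1}h(-t)^m\eta\Big]\xi+\Big[\gamma+\tfrac{h_1}h(-t)^m\chi\Big]\zeta .\tag{11}$$
Near $p$, the first two brackets tend to $e$ and $c$ in $C^1$. They therefore have a nondegenerate common zero $p_m\to p$. At this zero,
$$e=\mu^m\big(\xi_H+O(\lambda^m)\big)\neq0,\qquad c=O(t^m),\tag{12}$$
and in particular $p_m\ne p$.

By (12), $\Lambda^mT(z)\to(\xi_H,0)$ uniformly for $z\in I$. Both $T(z)$ and $\Lambda^mT(z)$ lie in $R$, and (10) applies at the latter point. So $T_m$ describes a regular piece of the true orbit, and
$$T_m(z)\to(0,\zeta_H)\in R\quad\text{uniformly on } I.\tag{13}$$
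Hence $p_m$ is a nondegenerate connection.

If $p=p_0$, then $c=O(t^m)$ gives $t-t_0=O(t^m)=o(\mu^m)$. Now (9) and (12) give $\sigma^3\kappa(1-b)=\mu^m(\xi_H+o(1))>0$. ∎

### 4.4. Continua accumulate on connections

**Lemma 2.** Let $p$ be a nondegenerate connection with $b<1$. For all large $n$ there is a parameter with an attracting continuum of period $n$, and these parameters tend to $p$.

*Proof.* Put $j=n-N$ and $\rho_j=(-\lambda)^j/(1-(-\lambda)^j\chi)$. The map $\Lambda^jT$ fixes every point of the line $\zeta=\rho_j(f+\eta\xi)$ precisely when
$$e+\gamma f\rho_j=0,\qquad c+\gamma\eta\rho_j-\mu^j=0 .$$
The left-hand sides tend to $(e,c)$ in $C^1$, so there are solutions tending to $p$.

The part of the line over $[0.43,0.46]$ tends to $I$. For a point $z$ on it and large $j$, the piece of orbit described by $T$ is regular, and both $T(z)$ and $\Lambda^jT(z)=z$ lie in $R$. So $z$ is a regular periodic point of $F$.

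Its orbit leaves $R$, but it has $j>n/2$ consecutive points in $R$. Its least period is therefore $n$. ∎

## 5. Bifurcations and coexisting sinks

We now show that the new connections of Lemma 1 themselves carry sinks. The derivative $\gamma$ grows with $m$, and a long passage near the dissipative saddle can compensate for this growth.

**Lemma 3.** In Lemma 1, suppose that $0.99<b<1$ at $p$. Then for all large $m$ the map at $p_m$ has a regular sink, whose least period tends to infinity with $m$.

*Proof.* At $p_m$ we have
$$T_m(\xi,\zeta)=(\gamma_m\zeta,\;f_m+\eta_m\xi+\chi_m\zeta).$$
By (11), $\gamma_m=h\sigma^m(\gamma+o(1))$. By (10), $\chi_m=O(\sigma^m)$. By (13), $f_m\to\zeta_H$ and $\eta_m\to0$.

Among the numbers $(-b)^j\gamma_m\zeta_H$, $j\ge0$, the positive ones form a decreasing geometric progression. Its ratio is $b^2>44/45$, and its first term tends to infinity with $m$. We can therefore choose $j=j(m)$ so that
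$$0.44\le(-b)^j\gamma_m\zeta_H\le0.45 .\tag{14}$$
Then $j\to\infty$ and $b^j\sigma^m$ stays bounded. Since $\lambda=\mu b$, it follows that
$$\lambda^j\sigma^m=\mu^j\,b^j\sigma^m\to0 .\tag{15}$$

Consider the affine map $\Pi=\Lambda^jT_m$. Its trace $(-\lambda)^j\chi_m$ tends to 0 by (15). Its determinant has modulus at most $b^j$, which also tends to 0. So both multipliers tend to 0. The fixed point of $\Pi$ is
$$z=(\xi,\zeta)=\big((-b)^j\gamma_mS,\;(-\lambda)^jS\big),\qquad S=\frac{f_m}{1-(-b)^j\gamma_m\eta_m-(-\lambda)^j\chi_m}\to\zeta_H .$$

It remains to check that $\Pi$ describes the true orbit of $z$. By (14) and (15), $(\xi,0)\in I$ for large $m$, and $\sigma^m\zeta\to0$. So $T$ applies at $z$ and $T(z)\in R$. Next,
$$\Lambda^mT(z)-\Lambda^mT(\xi,0)=\big(\sigma^m\gamma\zeta,\;(-\lambda)^m\chi\zeta\big)\to0 ,$$
and hence $\Lambda^mT(z)\to(\xi_H,0)$. Thus the first passage stays in $R$, the formula (10) applies, and $T_m(z)\to(0,\zeta_H)\in R$. Finally $\Lambda^jT_m(z)=z\in R$, so the second passage also stays in $R$.

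The point $z$ therefore belongs to a regular sink. Its orbit leaves $R$ and has $j$ consecutive points in $R$, so its least period exceeds $j$. ∎

*Proof of Theorem 2.* Lemma 1, applied at $p_0$, gives nondegenerate connections with $0.99<b<1$ arbitrarily close to $p_0$. Choose a closed disc $D_\emptyset$ centred at one of them and contained in $W$, in the strip $0.99<b<1$, and in the prescribed neighbourhood.

We construct closed discs $D_v$, indexed by finite binary words $v$, with two properties:

- the centre of $D_v$ is a nondegenerate connection;
- throughout $D_v$ there are $|v|$ regular sinks whose least periods are constant and distinct.

Suppose $D_v$ is given. Lemmas 1 and 3 provide two different nondegenerate connections in its interior, each with a regular sink whose least period exceeds the $|v|$ periods already present. Regular sinks persist. We can therefore surround these two parameters by disjoint closed discs $D_{v0},D_{v1}\subset D_v$, of radius less than $2^{-|v|}$, on which the new sinks survive.

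The set
$$K=\bigcap_{k\ge0}\ \bigcup_{|v|=k}D_v$$
is a Cantor set. Each of its points has at least $k$ sinks for every $k$, which proves (i).

An open set $U$ meeting $K$ contains a disc $D_v$ with $|v|\ge k$. Lemma 2, applied at the centre of that disc, proves (ii). ∎

## 6. Final comments

The continua of section 3.1 arise from the degenerate flip bifurcation, a mechanism studied in general by Sushko and Gardini [4]. In the border-collision normal form, which contains the Lozi family, continua of high period also occur at the shrinking points of Simpson and Meiss [5]. Those continua are closed invariant curves. An area-contracting homeomorphism of the plane has no invariant Jordan curve, so they do not account for Theorem 1.

The closest earlier result to Theorem 2 is due to Simpson [6]. He found infinitely many sinks in the normal form at points of codimension three, where stable and unstable branches of a saddle coincide. His mechanism needs the multipliers of the saddle to have product one, which no cycle of a dissipative Lozi map satisfies.

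In [7], Simpson unfolded homoclinic segments of dissipative saddles in two parameters. He obtained a sequence of regions with one single-round sink each, in which only consecutive regions overlap. The local form (8) and the calculation in Lemma 2 are close to that work. For the Lozi map, Kilassa Kvaternik [8] showed that a homoclinic segment of the other fixed point is one of the possible configurations on the boundary of its homoclinic region, and gave a numerical example.

The use of nested parameter sets to accumulate sinks goes back to Newhouse [9]. Producing new tangencies from old ones is also a familiar idea for smooth maps; see Gonchenko, Shilnikov and Turaev [10]. The new ingredients here are the exact nondegenerate connection at $(a_0,1)$ and Lemma 3, which places a sink at each new connection. Together they allow the construction to be repeated indefinitely with only the two parameters of the Lozi map. We know of no earlier example of a dissipative Lozi map with infinitely many sinks.

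We have not decided whether a dissipative continuum of period 7 exists. The set $K$ lies close to $b=1$, and we make no claim about the size of the full set of parameters with infinitely many sinks.
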